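# Knot algebras for singular links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imposing the relations of a knot algebra on the singular braid monoid gives an infinite dimensional graded algebra. We determine this algebra, for generic parameters and any number of strands, in the Hecke, Birman–Murakami–Wenzl, Yokonuma–Hecke and bt cases. In the first three cases it is a product of matrix algebras over explicit partially commutative polynomial algebras. In the last case it is an algebra of invariants of such a product. We obtain the dimensions of the singular Hecke algebra, and we show that adding a strand is injective except from four to five strands. This answers two questions of Paris and Rabenda. Finally, we classify the Markov traces of Kauffman type for singular links.

## 1. Introduction

The Jones recipe produces link invariants from a tower of quotients $A_n$ of the braid group algebras and a Markov trace on it. There are two ways to adapt it to singular links.

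The first is to send each singular crossing to a chosen element of $A_n$. Aicardi and Juyumaya do this with the bt–algebra in [AJ], where they also introduce the tied singular braid monoid. The second is to impose the relations of $A_n$ on the classical crossings and nothing new on the singular ones. This gives a *singular knot algebra* $SA_n$, graded by the number of singular crossings. Every construction of the first kind factors through $SA_n$, so its structure tells us what such constructions miss.

Paris and Rabenda [PR] introduced this algebra in the Hecke case. They found a finite spanning set in each degree and classified its Markov traces; see also [Pa, PW]. They left two questions open:

1. What is the dimension in positive degree, for $n\ge3$?
2. Is the homomorphism obtained by adding a strand injective?

Juyumaya and Lambropoulou [JL] later asked for a basis of the framized algebra.

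We answer these questions with a single structure theorem,
$$SA_n\simeq\bigoplus_\lambda \operatorname{End}(V_\lambda)\otimes\mathbb K[\Gamma_\lambda].$$
Here $V_\lambda$ runs over the simple $A_n$–modules. The algebra $\mathbb K[\Gamma_\lambda]$ has one variable for each vertex of an explicit graph $\Gamma_\lambda$, and two variables commute when they are joined by an edge.

The graphs are not always complete, and this has unexpected consequences:

- The singular Hecke algebra grows exponentially on three and four strands, but only linearly on five or more.
- The answer to question 2 is negative exactly for $n=4$.
- The singular BMW algebra grows exponentially for every $n\ge3$, because the Lawrence–Krammer representation extends to singular braids with two noncommuting parameters.
- With ties, adding a strand is always injective.

The tools are classical. We use the generators $\sigma_i^{-1}\tau_i$, as in Paris's proof of Birman's conjecture [Pa0], and the seminormal representations of [Ho, LR, CP]. The passage from framings to ties is the singular analogue of a description of the bt–algebra by Jacon and Poulain d'Andecy [JP]. Our results concern generic parameters only. They do not settle the harder problem of whether the braid group embeds in the Hecke algebra.

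The paper is arranged as follows. Section 2 collects the tools. Section 3 proves the structure theorem (Theorem 1) and a criterion for injectivity (Theorem 2). Sections 4, 5 and 6 treat, in this order, the Hecke algebra, the BMW algebra, and the framed and tied algebras (Theorems 3–6). Section 7 concerns invariants of singular links (Theorem 7).

## 2. Preliminaries

Throughout, $\mathbb K$ is the algebraic closure of $\mathbb C(\mathsf u,\mathsf r)$, where $\mathsf u,\mathsf r$ are indeterminates, and $\mathsf v^2=\mathsf u$.

### 2.1. The singular braid monoid

The monoid $SB_n$ is generated by the braid group $B_n$ and elements $\tau_1,\dots,\tau_{n-1}$. In terms of $\delta_i:=\sigma_i^{-1}\tau_i$, its additional relations are
$$\sigma_j\delta_i=\delta_i\sigma_j\ \ (|i-j|\ne1),\qquad \sigma_i\sigma_j\delta_i=\delta_j\sigma_i\sigma_j\ \ (|i-j|=1),\qquad \delta_i\delta_j=\delta_j\delta_i\ \ (|i-j|>1).\tag{1}$$
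Put $y_1=1$, $y_{j+1}=\sigma_jy_j\sigma_j$ and $w=\sigma_2\sigma_3\sigma_1\sigma_2$. Note that $w\sigma_1w^{-1}=\sigma_3$.

**Lemma 1.** *For $n\ge2$, the monoid $SB_n$ is obtained from $B_n$ by adjoining one generator $\delta=\delta_1$ with the following relations, those involving a nonexistent generator being omitted:*

(a) *$\delta$ commutes with $\sigma_1,\ y_3,\ \sigma_3,\dots,\sigma_{n-1}$;*

(b) *$\delta$ commutes with $w\delta w^{-1}$.*

*Proof.* In $SB_n$ we have $y_3\delta_1=\sigma_2\sigma_1\delta_2\sigma_1\sigma_2=\delta_1y_3$ and $w\delta_1w^{-1}=\delta_3$. Hence (a) and (b) hold.

Conversely, assume (a) and (b). The centralizer of $\sigma_1$ in $B_n$ is the stabilizer of the arc joining the first two punctures [FRZ]. It is generated by $\sigma_1$ and the annular braid group of the remaining punctures, that is, by the elements listed in (a). So, for each conjugate $h=\beta\sigma_1\beta^{-1}$, the element $\delta_h:=\beta\delta\beta^{-1}$ is well defined, and
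$$\gamma\delta_h\gamma^{-1}=\delta_{\gamma h\gamma^{-1}}\qquad(\gamma\in B_n).$$
The elements $\delta_i:=\delta_{\sigma_i}$ therefore satisfy the first two families in (1). If $|i-j|>1$, the pair $(\sigma_i,\sigma_j)$ is simultaneously conjugate to $(\sigma_1,\sigma_3)$, so (b) gives the third family. ∎

We also use the framed monoid $(\mathbb Z/d)^n\rtimes SB_n$, in which both $\sigma_i$ and $\tau_i$ permute the framings $t_1,\dots,t_n$ by the transposition $(i,i+1)$. Lemma 1 holds for it, with $(\mathbb Z/d)^n\rtimes B_n$ in place of $B_n$, once the $t_j$ are added to the list in (a).

### 2.2. Graph algebras

For a finite simple graph $\Gamma$, set
$$\mathbb K[\Gamma]:=\mathbb K\langle x_\nu\ :\ \nu\text{ a vertex}\rangle\big/\big(x_\nu x_\mu-x_\mu x_\nu\ :\ \nu,\mu\text{ adjacent}\big).$$
This is the algebra of a free partially commutative monoid. We call the elements of that monoid *monomials*, and write $h_m(\Gamma)$ for the number of monomials of degree $m$. We use three facts.

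1. If $c_k$ is the number of complete subgraphs with $k$ vertices, with $c_0=1$, then $\sum_m h_m(\Gamma)z^m=\big(\sum_k(-1)^kc_kz^k\big)^{-1}$ [CF].
2. The algebra $\mathbb K[\Gamma]$ has no zero divisors, since the monoid has a total order compatible with multiplication on both sides [DK].
3. If $\Gamma$ is an induced subgraph of $\Gamma'$, then $\mathbb K[\Gamma]\to\mathbb K[\Gamma']$ is injective. A left inverse sends the extra variables to zero.

### 2.3. Three towers of knot algebras

The *Yokonuma–Hecke algebra* $Y_{d,n}$ is the quotient of $\mathbb K[(\mathbb Z/d)^n\rtimes B_n]$ by
$$\sigma_i^2=1+(\mathsf u-1)E_i(1+\sigma_i),\qquad E_i:=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}.\tag{2}$$
The *Hecke algebra* is $H_n=Y_{1,n}$.

The *BMW algebra* $W_n$ is the quotient of $\mathbb K[B_n]$ by
$$e_i\sigma_i=\mathsf r^{-1}e_i,\qquad e_i\sigma_j^{\pm1}e_i=\mathsf r^{\pm1}e_i\quad(|i-j|=1),$$
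where $e_i$ is defined by $\sigma_i-\sigma_i^{-1}=(\mathsf v-\mathsf v^{-1})(1-e_i)$.

Let $A_n$ be any of these algebras. The following facts are standard; see [Ho] for $H_n$, [CP] for $Y_{d,n}$, and [We, LR] for $W_n$.

**(F1)** The algebra $A_n$ is semisimple, with multiplicity free restriction to $A_{n-1}$. Its simple modules $V_\lambda$, $\lambda\in\Lambda_n$, are indexed as follows.

- For $Y_{d,n}$, the index $\lambda=(\lambda^1,\dots,\lambda^d)$ is a $d$–tuple of partitions of total size $n$. A step in the branching graph adds a box.
- For $W_n$, the index is a partition of $n-2f$, with $f\ge0$. A step adds or removes a box.

Thus $V_\lambda$ has a basis indexed by the paths of length $n$ from $\emptyset$ to $\lambda$.

**(F2)** The elements $y_1,\dots,y_n$, together with the framings if present, are diagonal in these bases. Their joint eigenvalues separate all paths of length $n$.

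**(F3)** The generator $\sigma_j$ changes only the $j$-th vertex of a path. If two paths differ only at that vertex, some polynomial in $\sigma_j$ has a nonzero matrix entry from the first to the second.

**(F4)** Consider the copies of $A_2$ on strands $1,2$ and on strands $3,4$ in $A_4$. For $Y_{d,4}$, restriction to their tensor product is given by the Littlewood–Richardson rule in each component. For $W_4$ it is given by the stable tensor product rule of the orthogonal groups. In the latter case we need only
$$\emptyset\otimes\nu=\nu,\qquad (2)\otimes(1,1)=(3,1)\oplus(2,1,1)\oplus(2)\oplus(1,1).\tag{3}$$

## 3. The structure of singular knot algebras

From now on $n\ge2$.

**Definition 1.** The algebra $SA_n$ is the quotient of the algebra of $SB_n$, or of its framed version, by the ideal generated by the defining relations of $A_n$. It is graded by the number of singular crossings, and $SA_n^{(m)}$ denotes its part of degree $m$.

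For $\nu\in\Lambda_2$, let $p_\nu\in A_2$ be the corresponding central idempotent. If $n\ge4$, set $p'_\nu:=wp_\nu w^{-1}$. This is the same idempotent placed on strands $3,4$.

**Definition 2.** For $\lambda\in\Lambda_n$, the vertices of the graph $\Gamma_\lambda$ are the $\nu\in\Lambda_2$ with $p_\nu V_\lambda\ne0$. Two distinct vertices $\nu,\mu$ are adjacent if $n\ge4$ and $p_\nu p'_\mu V_\lambda\ne0$.

Adjacency is symmetric, since conjugation by $w$ exchanges the two copies of $A_2$.

Let $C\subseteq A_n$ be the subalgebra generated by the elements in Lemma 1(a), including the framings. The main point is that $C$ is as large as it can be.

**Lemma 2.** *Under the identification $A_n=\bigoplus_\lambda\operatorname{End}(V_\lambda)$, we have*
$$C=\bigoplus_{\lambda,\nu}\operatorname{End}(p_\nu V_\lambda).$$

*Proof.* The generators of $C$ commute with every $p_\nu$, which gives one inclusion.

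The algebra $C$ contains $y_2=\sigma_1^2$ and $y_3$, and hence all the $y_j$. By (F2), it contains the projection onto each path. By (F3), it then contains the matrix unit between any two paths that differ at a single vertex other than the second. It remains to show that any two paths from $\nu\in\Lambda_2$ to $\lambda\in\Lambda_n$ are connected by changes of one interior vertex at a time.

For $Y_{d,n}$, these paths are the linear extensions of the poset of boxes of $\lambda/\nu$. Any two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements, so the claim holds.

For $W_n$, suppose that a removal $\alpha\to\beta$ is followed by an addition $\beta\to\gamma$. We replace $\beta$ by $\alpha\cup\gamma$ if $\alpha\ne\gamma$, and by $\alpha$ with any box added if $\alpha=\gamma$. Repeating this, we reach a path that rises to a partition $\pi\supseteq\nu\cup\lambda$ and then descends. The size of $\pi$ is determined by $n,\nu,\lambda$.

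Two such paths with the same peak are connected, by the argument for linear extensions. Suppose next that $\pi'$ is obtained from $\pi$ by moving a removable box $b\notin\nu\cup\lambda$. Choose a path with peak $\pi$ that adds $b$ last and removes it first. Changing its peak alone gives a path with peak $\pi'$.

Finally, any two partitions $\pi\ne\pi''$ of equal size containing $\nu\cup\lambda$ are connected by such moves. Remove a maximal box of $\pi\setminus\pi''$, add a minimal box of $\pi''\setminus\pi$, and repeat. ∎

**Theorem 1.** *Let $A_n$ be $H_n$, $Y_{d,n}$ or $W_n$. There is an isomorphism of graded algebras*
$$SA_n\ \simeq\ \bigoplus_{\lambda\in\Lambda_n}\operatorname{End}(V_\lambda)\otimes\mathbb K[\Gamma_\lambda]$$
*which is the identity on $A_n$ and sends $\delta$ to $\sum_\nu p_\nu\otimes x_\nu$ in each summand. In particular, the tensor products of matrix units and monomials form a basis, and*
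$$\dim SA_n^{(m)}=\sum_{\lambda\in\Lambda_n}(\dim V_\lambda)^2\,h_m(\Gamma_\lambda).$$

*Proof.* Let $U$ be the algebra obtained from $A_n$ by adjoining an element $\delta$, subject only to commuting with $C$. By Lemma 1, $SA_n$ is the quotient of $U$ by relation (b). We first determine $U$.

By Lemma 2, the central idempotents $z_\lambda$ of $A_n$ lie in $C$, so they are central in $U$. The algebra $z_\lambda U$ contains a full system of matrix units of $\operatorname{End}(V_\lambda)$. Therefore
$$z_\lambda U=\operatorname{End}(V_\lambda)\otimes R_\lambda,$$
where $R_\lambda$ is the centralizer of these matrix units.

The element $z_\lambda\delta$ commutes with $\bigoplus_\nu\operatorname{End}(p_\nu V_\lambda)$. As a matrix over $R_\lambda$, it is thus block diagonal and scalar on each block:
$$z_\lambda\delta=\sum_\nu p_\nu\otimes\xi_\nu,\qquad \xi_\nu\in R_\lambda,$$
where $\nu$ runs over the vertices of $\Gamma_\lambda$. Since $A_n$ and $\delta$ generate $U$, the $\xi_\nu$ generate $R_\lambda$.

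They generate it freely. Indeed, in $\operatorname{End}(V_\lambda)\otimes\mathbb K\langle x_\nu\rangle$ the element $\sum_\nu p_\nu\otimes x_\nu$ commutes with $C$. It therefore defines a homomorphism from $U$, and this homomorphism sends $\xi_\nu$ to $x_\nu$. Hence
$$U\simeq\bigoplus_\lambda\operatorname{End}(V_\lambda)\otimes\mathbb K\langle x_\nu:\nu\in\Gamma_\lambda\rangle.$$
For $n\le3$ there is no relation (b) and there are no edges, so we are done.

Let $n\ge4$. The $p_\nu$ commute with the $p'_\mu$, so the component $\lambda$ of relation (b) is
$$[\delta,w\delta w^{-1}]=\sum_{\nu,\mu}p_\nu p'_\mu\otimes(x_\nu x_\mu-x_\mu x_\nu).$$
The products $p_\nu p'_\mu$ are mutually orthogonal idempotents. An element of a matrix algebra generates the ideal of matrices over the ideal of its entries. Here the entries generate the same ideal as the commutators $[x_\nu,x_\mu]$ with $p_\nu p'_\mu V_\lambda\ne0$. These are the defining relations of $\mathbb K[\Gamma_\lambda]$. ∎

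**Corollary 1.** *Every simple $SA_n$–module has the form $V_\lambda\otimes M$, for a unique $\lambda$ and a simple $\mathbb K[\Gamma_\lambda]$–module $M$. The extensions of $V_\lambda$ itself to singular braids form an affine space, with one coordinate for each vertex of $\Gamma_\lambda$.*

Write $\lambda\to\kappa$ when $\kappa\in\Lambda_{n+1}$ is one step from $\lambda\in\Lambda_n$. Then $V_\lambda\subseteq V_\kappa$, so $\Gamma_\lambda$ is a subgraph of $\Gamma_\kappa$. It need not be an induced subgraph.

**Theorem 2.** *The natural homomorphism $\iota_n:SA_n\to SA_{n+1}$ is injective if and only if, for every $\lambda\in\Lambda_n$, there is a step $\lambda\to\kappa$ such that $\Gamma_\lambda$ is an induced subgraph of $\Gamma_\kappa$.*

*Proof.* In the coordinates of Theorem 1, $\iota_n$ sends the summand $\lambda$ to the diagonal block $V_\lambda$ of each summand $\kappa$ with $\lambda\to\kappa$. On coefficients it acts by $x_\nu\mapsto x_\nu$. To see this, it is enough to check it on $A_n$ and on $\delta$.

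Different $\lambda$ occupy different blocks. So $\iota_n$ is injective exactly when all the maps
$$\mathbb K[\Gamma_\lambda]\longrightarrow\prod_{\lambda\to\kappa}\mathbb K[\Gamma_\kappa]\tag{4}$$
are injective.

If $\Gamma_\lambda$ is induced in some $\Gamma_\kappa$, then (4) is injective by fact 3 of Subsection 2.2. Otherwise choose, for each $\kappa$, two vertices of $\Gamma_\lambda$ that are adjacent in $\Gamma_\kappa$ but not in $\Gamma_\lambda$. The product of the corresponding commutators lies in the kernel of (4), and it is nonzero by fact 2. ∎

## 4. The singular Hecke algebra

For $H_n$ we have $\Lambda_2=\{(2),(1,1)\}$. We denote the corresponding idempotents by $p_+,p_-$ and the variables by $x_+,x_-$. Let
$$\partial_n:SH_n\longrightarrow H_n[\mathsf x,\mathsf y],\qquad \tau_i\longmapsto\mathsf x+\mathsf y\sigma_i,$$
be the desingularization homomorphism.

**Theorem 3.**

(1) *The dimension of $SH_n^{(m)}$ is*
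$$\begin{cases}2^{m+2}+2&\text{if }n=3,\\ 2^{m+2}+18(m+1)+2&\text{if }n=4,\\ (m+1)(n!-2)+2&\text{otherwise.}\end{cases}$$

(2) *The homomorphism $SH_n\to SH_{n+1}$ is injective if and only if $n\ne4$.*

(3) *The homomorphism $\partial_n$ is injective if and only if $n\ne3,4$.*

*Proof.* If $\lambda$ is a row or a column, $\Gamma_\lambda$ has one vertex. Otherwise it has two. By (F4), these are adjacent exactly when $\lambda$ contains $(3,1)$ or $(2,1,1)$, which fails only for $(2,1)$ and $(2,2)$. Hence
$$\mathbb K[\Gamma_\lambda]=\begin{cases}\mathbb K[x_+]\ \text{ or }\ \mathbb K[x_-]&\text{if }\lambda=(n)\text{ or }(1^n),\\ \mathbb K\langle x_+,x_-\rangle&\text{if }\lambda=(2,1)\text{ or }(2,2),\\ \mathbb K[x_+,x_-]&\text{otherwise.}\end{cases}$$
Both exceptional modules have dimension $2$, and $\sum_\lambda(\dim V_\lambda)^2=n!$. This gives (1).

A complete graph is induced in every graph containing it, so only the exceptional partitions matter in Theorem 2. For $(2,1)$ we may take $\kappa=(2,2)$. For $(2,2)$, both $(3,2)$ and $(2,2,1)$ have complete graphs. This gives (2).

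Finally,
$$\partial_n(\delta)=(\mathsf u^{-1}\mathsf x+\mathsf y)\,p_++(\mathsf y-\mathsf x)\,p_-.$$
So $\partial_n$ makes $x_+$ and $x_-$ commute in each summand, and then applies an invertible linear change of variables. This gives (3). ∎

Dimensions and injectivity are unaffected by extension of scalars. Theorem 3 therefore also holds over $\mathbb C(\mathsf u)$, the field used in [PR].

**Example 1.** Let $z\in H_4$ be the central idempotent of $(2,2)$. The element
$$z\,\big(\delta p_+\sigma_2\,\delta p_-\sigma_2\,p_+\ -\ p_+\sigma_2\,\delta p_-\sigma_2\,\delta p_+\big)\ \in\ SH_4^{(2)}$$
corresponds to $z\,p_+\sigma_2p_-\sigma_2p_+\otimes(x_+x_--x_-x_+)$. It is nonzero by (F3), and it generates the kernel of $SH_4\to SH_5$.

## 5. The singular BMW algebra

For $W_n$ there is a third element $\emptyset\in\Lambda_2$, whose variable we call $x_0$. The modules indexed by $(n-2)$ and $(1^{n-2})$ have dimension $N=\binom n2$. Up to normalization they are the Lawrence–Krammer representation [Zi].

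**Theorem 4.** *If $|\lambda|=n$, the algebra $\mathbb K[\Gamma_\lambda]$ is the same as for $H_n$. If $|\lambda|<n$ and $n\ge3$, it is*
$$\begin{cases}\mathbb K\langle x_0,x_+,x_-\rangle&\text{if }(n,\lambda)=(3,(1))\text{ or }(4,\emptyset),\\ \mathbb K[x_+]\otimes\mathbb K\langle x_0,x_-\rangle&\text{if }n\ge4,\ \lambda=(n-2),\\ \mathbb K[x_-]\otimes\mathbb K\langle x_0,x_+\rangle&\text{if }n\ge4,\ \lambda=(1^{n-2}),\\ \mathbb K[x_0,x_+,x_-]&\text{otherwise.}\end{cases}$$
*Consequently, for $n\ge5$,*
$$\dim SW_n^{(m)}=(m+1)(n!-2)+2+2N^2(2^{m+1}-1)+\big((2n-1)!!-n!-2N^2\big)\binom{m+2}{2}.$$
*The homomorphism $SW_n\to SW_{n+1}$ is injective if and only if $n\ne4$.*

*Proof.* When $|\lambda|=n$, every path to $\lambda$ only adds boxes, and the computation is that of Theorem 3.

Suppose $|\lambda|\le n-2$. A vertex $\alpha\in\Lambda_k$ lies on a path to $\lambda$ exactly when the symmetric difference of the two diagrams satisfies $|\alpha\triangle\lambda|\le n-k$. For $n\ge3$ this holds for all three $\alpha\in\Lambda_2$, so $\Gamma_\lambda$ has three vertices.

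There are no edges for $n=3$. By (3), there are none for $(n,\lambda)=(4,\emptyset)$ either.

In the remaining cases, (3) shows the following:

- $x_0$ and $x_+$ commute exactly when $|(2)\triangle\lambda|\le n-4$;
- $x_0$ and $x_-$ commute exactly when $|(1,1)\triangle\lambda|\le n-4$;
- $x_+$ and $x_-$ commute whenever one of these two conditions holds.

The number $|(2)\triangle\lambda|$ equals $|\lambda|-2$ if $\lambda\supseteq(2)$, equals $|\lambda|$ if $\lambda$ is a nonempty column, and equals $2$ if $\lambda=\emptyset$. So the first condition fails only for $(1^{n-2})$. Symmetrically, the second fails only for $(n-2)$. This proves the list, and the dimension formula follows from $\dim W_n=(2n-1)!!$.

We now apply Theorem 2. For $n=2$ every graph is a point. For $n=3$ use $(1)\to\emptyset$ and $(2,1)\to(2,2)$. For $n\ge5$ use $(n-2)\to(n-1)$ and its transpose; all other graphs are complete. For $n=4$ the criterion fails at $\emptyset$, whose only successor $(1)\in\Lambda_5$ has a complete graph. ∎

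**Remark 1.** Let $X,Y$ be arbitrary square matrices of the same size. By Theorem 4, the assignment
$$\delta\longmapsto p_\emptyset\otimes X+p_-\otimes Y+p_+\otimes1$$
extends a multiple of the Lawrence–Krammer module $V_{(n-2)}$ to $SB_n$. Thus, for every $n\ge3$, the algebra $SW_n$ has simple modules of arbitrarily large finite dimension. In particular, unlike $SH_n$ for $n\ge5$, it embeds in no matrix algebra over a commutative ring.

## 6. Framed and tied singular algebras

### 6.1. The framed case

For $Y_{d,2}$, the set $\Lambda_2$ has three kinds of elements: a row in a component $c$, a column in a component $c$, and one box in each of two components $c\ne c'$. Denote the corresponding variables by $x_c^+$, $x_c^-$ and $x_{cc'}=x_{c'c}$.

**Theorem 5.** *The variables of $\mathbb K[\Gamma_\lambda]$ are the $x_c^+$ with $\lambda^c\supseteq(2)$, the $x_c^-$ with $\lambda^c\supseteq(1,1)$, and the $x_{cc'}$ with $\lambda^c$ and $\lambda^{c'}$ nonempty. Two distinct variables commute except in the following cases:*

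(i) *$x_{cc'}$ and $x_{cc''}$, when $|\lambda^c|=1$;*

(ii) *$x_c^\pm$ and $x_{cc'}$, when $|\lambda^c|=2$;*

(iii) *$x_c^+$ and $x_c^-$, when $\lambda^c$ is $(2,1)$ or $(2,2)$.*

*The homomorphism $SY_{d,n}\to SY_{d,n+1}$ fails to be injective exactly in these cases:*

- *$d=1$ and $n=4$;*
- *$d=2$ and $n\in\{4,6,8\}$;*
- *$d\ge3$, $\ d\le n\le4d$ and $n\ne4d-1$.*

*Proof.* The vertices are read from (F1). By (F4), $\nu$ and $\mu$ are adjacent exactly when, for every $c$, some constituent of the Littlewood–Richardson product of $\nu^c$ and $\mu^c$ is contained in $\lambda^c$. This is automatic unless both $\nu^c$ and $\mu^c$ are nonempty.

If their sizes are $1$ and $1$, the condition is $|\lambda^c|\ge2$. If their sizes are $2$ and $1$, it is $|\lambda^c|\ge3$. If both have size $2$, it is the condition found in Theorem 3. This gives (i)–(iii).

Call the component $c$ *critical* if every way of adding a box to it creates an edge between two vertices of $\Gamma_\lambda$. By (i)–(iii), this happens exactly in the following cases:

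- $|\lambda^c|=1$ and at least two other components are nonempty;
- $|\lambda^c|=2$ and at least one other component is nonempty;
- $\lambda^c=(2,2)$.

By Theorem 2, injectivity fails exactly when some $\lambda$ has all its components critical. Equivalently, $n$ is a sum of $d$ numbers taken from $\{4\}$ if $d=1$, from $\{2,4\}$ if $d=2$, and from $\{1,2,4\}$ if $d\ge3$. These sums are the stated values. ∎

### 6.2. The tied case

The tied singular braid monoid is $TSB_n=\mathsf P_n\rtimes SB_n$, where $\mathsf P_n$ is the monoid of set partitions of $\{1,\dots,n\}$ [AJ].

**Definition 3.** The *singular bt–algebra* $S\mathcal E_n$ is the quotient of $\mathbb K[TSB_n]$ by the quadratic relations in (2), where $E_i$ is now the tie between strands $i$ and $i+1$.

Identify $F:=\mathbb K[(\mathbb Z/d)^n]$, through its characters, with the algebra of functions on the colourings $\chi:\{1,\dots,n\}\to\{1,\dots,d\}$. Then $E_i$ is the indicator function of the condition $\chi(i)=\chi(i+1)$. The symmetric group $S_d$ acts on $SY_{d,n}$ by permuting the colours and fixing the singular braids.

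**Theorem 6.** *Let $d\ge n$. Then $S\mathcal E_n\simeq(SY_{d,n})^{S_d}$. If $k(\lambda)$ is the number of nonempty components of $\lambda$, then*
$$\dim S\mathcal E_n^{(m)}=\sum_{\lambda\in\Lambda_n}\frac{(d-k(\lambda))!}{d!}\,(\dim V_\lambda)^2\,h_m(\Gamma_\lambda).$$
*The homomorphism $S\mathcal E_n\to S\mathcal E_{n+1}$ is injective for every $n$.*

*Proof.* Send a set partition to the indicator function of the colourings that are constant on its blocks. Since $d\ge n$, the $S_d$–orbits of colourings correspond bijectively to the set partitions. The map is unitriangular with respect to refinement, so it identifies $\mathbb K[\mathsf P_n]$ with $F^{S_d}$. Therefore
$$\mathbb K[TSB_n]=(F\rtimes SB_n)^{S_d}.$$

Let $I$ and $I'$ be the ideals generated by the quadratic relators in $\mathbb K[TSB_n]$ and in $F\rtimes SB_n$, respectively. The elements $\sigma_i^2$, $E_i$ and $E_i\sigma_i$ commute with $F$, so the relators do too. Moreover $\beta F=F\beta$ for every singular braid $\beta$. It follows that $I'=FI$.

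Averaging over $S_d$ now gives $(I')^{S_d}=F^{S_d}I=I$. Taking invariants is exact in characteristic zero, so the first assertion follows.

Let $f_\chi\in F$ be the idempotent of a colouring $\chi$. The group $S_d$ permutes the spaces $f_\chi SY_{d,n}^{(m)}$, whose direct sum is $SY_{d,n}^{(m)}$. Each of these spaces is spanned by elements $f_\chi\beta$ with $\beta\in SB_n$, so the stabilizer of $\chi$ acts trivially on it.

A colouring with $k$ colours has an orbit of size $d!/(d-k)!$. The sum of the $f_\chi$ over all such colourings is the sum of the $z_\lambda$ with $k(\lambda)=k$. The dimension formula now follows from Theorem 1.

Finally, take $d=n+1$. By Theorem 5, the map $SY_{d,n}\to SY_{d,n+1}$ is injective, and so is its restriction to the invariants. ∎

**Example 2.** For $n=3$ all the graphs are edgeless. The terms with one, two and three colours contribute $2+4\cdot2^m$, $18\cdot2^m$ and $6\cdot3^m$, respectively. Hence
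$$\dim S\mathcal E_3^{(m)}=2+22\cdot2^m+6\cdot3^m.$$
For $m=0$ we recover the known value $\dim\mathcal E_3=30$.

## 7. Invariants for singular links

The noncommuting parameters of Theorem 4 persist on any number of strands, so one might expect them to give new invariants of singular links. We show that they do not.

Let $A_n$ be $H_n$ or $W_n$, and put $SA_1=\mathbb K$. A *Markov trace* on the tower $SA_n$ is a family of linear forms $\rho_n$ such that, for $a,b\in SA_n$,
$$\rho_n(ab)=\rho_n(ba),\qquad \rho_{n+1}(\iota_n(a))=D\,\rho_n(a),\qquad \rho_{n+1}(\iota_n(a)\sigma_n^{\pm1})=z_\pm\,\rho_n(a).\tag{5}$$
The constants are those of the classical trace:

- For $H_n$: $D=1$, $z_+=\mathsf r$ and $z_-=\mathsf u^{-1}(\mathsf r-\mathsf u+1)$.
- For $W_n$: $z_\pm=\mathsf r^{\pm1}$ and $D=1+(\mathsf r-\mathsf r^{-1})/(\mathsf v-\mathsf v^{-1})$.

On the classical tower there is a unique such family $\operatorname{tr}$ with $\operatorname{tr}_1(1)=D$. It gives the Homflypt or the Kauffman polynomial, respectively, and the numbers $\theta_\nu:=\operatorname{tr}_2(p_\nu)$ are nonzero [Jo, We].

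Let $R$ be the commutative polynomial ring in the $x_\nu$, $\nu\in\Lambda_2$. By Theorem 1, the assignment $\delta\mapsto\sum_\nu x_\nu p_\nu$ defines homomorphisms $\partial:SA_n\to A_n\otimes R$.

**Theorem 7.** *The Markov traces on the tower $SA_n$ are exactly the families $\ell\circ\operatorname{tr}\circ\,\partial$, where $\ell$ is a linear form on $R$. The form $\ell$ is determined by the trace.*

For $H_n$ this is the theorem of Paris and Rabenda [PR]. The proof below treats both towers at once.

*Proof.* Let $\mathcal M$ be the quotient of $\bigoplus_nSA_n$ by the relations (5). The Markov traces are the linear forms on $\mathcal M$. So we must show that $\operatorname{tr}\circ\,\partial:\mathcal M\to R$ is bijective.

Write $a\otimes b$ for juxtaposition. This element is conjugate to $b\otimes a$ by the braid that passes one group of strands over the other. Hence juxtaposition respects (5) in each factor and makes $\mathcal M$ a commutative algebra. Its unit is $D^{-1}$ times the class of one strand.

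By the uniqueness of the classical trace, the part of degree zero is $\mathbb K$, and $[p_\nu]=\theta_\nu$. Put $X_\nu:=\theta_\nu^{-1}[\delta p_\nu]$.

In $SA_{n+2}$, let $p''_\nu$ be the idempotent $p_\nu$ placed on the last two strands. By Theorem 1,
$$\delta_1\,p_\nu p''_\nu=\delta_{n+1}\,p_\nu p''_\nu,$$
since both sides correspond to $p_\nu p''_\nu\otimes x_\nu$. For $a,b\in SA_n$ this says
$$(a\,\delta p_\nu\,b)\otimes p_\nu=(a\,p_\nu\,b)\otimes\delta p_\nu.$$
Dividing by $\theta_\nu$ and summing over $\nu$, we obtain
$$[a\,\delta\,b]=\sum_\nu X_\nu\,[a\,p_\nu\,b]\qquad\text{in }\mathcal M.$$
By induction on the degree, the monomials in the $X_\nu$ span $\mathcal M$. The map $\operatorname{tr}\circ\,\partial$ is multiplicative and sends them to the corresponding monomials in the $x_\nu$, which form a basis of $R$. Hence it is bijective. ∎

**Corollary 2.** *Every invariant of singular links obtained by the Jones recipe from a Markov trace on the singular BMW algebras is a linear function of a single invariant. That invariant is the Kauffman polynomial, extended by the rule*
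$$\tau_i\longmapsto\mathsf x+\mathsf y\,\sigma_i+\mathsf z\,\sigma_i^{-1}$$
*with three commuting indeterminates.*

*Proof.* The elements $1,\sigma_1,\sigma_1^{-1}$ form a basis of $W_2$, so this rule is $\partial$ up to an invertible linear change of variables. ∎
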